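# The Ising model coupled to 2D gravity: the Lee–Yang theorem and the string exponents in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the ferromagnetic Ising partition function summed over all four-valent maps with $n$ vertices and genus $g$. We prove that on the sphere and the torus all its fugacity zeros lie on the unit circle, for every $n$ and every temperature. This was first observed numerically by Staudacher in 1990. In each higher genus, all but boundedly many zeros lie on the circle, and all of them do at low temperature for large $n$. We also prove the conjectured large-$n$ asymptotics in every genus and every real field, including the critical exponent $(7g-10)/3$.

## 1. Introduction

Let $\mathcal M_{n,g}$ be the set of connected genus $g$ maps obtained by pairing the labelled half-edges of $n$ labelled four-valent vertices. It is nonempty for $n\ge\max(1,2g-1)$, which we always assume. For $0<\tau<1$, Kazakov's model [K, BK] has partition function
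$$Z_{n,g}(H)=\sum_{\mathfrak m\in\mathcal M_{n,g}}\ \sum_{\omega\in\{\pm1\}^n}\tau^{\#\{\text{edges of }\mathfrak m\text{ joining opposite spins}\}}\,e^{H\sum_v\omega_v}.$$
Its critical point is $(\tau,H)=(\frac14,0)$. The function $e^{-nH}Z_{n,g}$ is a polynomial of degree $n$ in the fugacity $e^{-2H}$. We call the roots of this polynomial the zeros of $Z_{n,g}$.

### Two problems and previous results

**The circle theorem.** For each fixed graph the zeros lie on the unit circle [LY]. Sums over graphs need not inherit this property (see the remark in §5). It was nevertheless observed numerically in three works:

- on the sphere for $n\le6$, by Staudacher [St];
- on the sphere for $n\le14$, by Ambjørn, Anagnostopoulos and Magnea [AAM];
- on the torus for $n\le16$, by de Albuquerque, Alves and Dalmazi [AAD], who conjectured it for all topologies.

Duits, Hayford and Lee list the question as open [DHL1, §7.2]. For random regular graphs with no topological constraint, Wiesmann [W] describes limiting curves of zeros.

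**The string exponents.** The planar generating function was derived rigorously in [BMS, DHL1]. Its coefficient asymptotics in weak real field are due to Tokka [T]; see [BBM, AMS] for triangulations. Recurrences in all genera for cubic maps are in [BCL]. The double scaling limit of the matrix integral is established in [DHL3]. That paper states as a conjecture the asymptotics of $Z_{n,g}$ for general $g$ predicted in physics [DGZ].

### Results

Put $\kappa=\tau^2$, $p=\cosh^2(H/2)$ and $q=1-p$. The Boulatov–Kazakov function can be written
$$G(\sigma)=\frac{p\,\sigma}{(1+\sigma)^2}+\frac{q\,\sigma}{(1-\sigma)^2}-\kappa\Big(\sigma-\frac{\sigma^3}3\Big).$$
Set $\theta_e=0$ if $\tau\le\frac14$. Otherwise define $\theta_e\in(0,\frac\pi2)$ by
$$\cos^{2/5}(\theta_e/2)+\sin^{2/5}(\theta_e/2)=(4\tau)^{2/5}.$$
Let $H=i\theta$ with $\theta\in I:=(\theta_e,\pi-\theta_e)$. We show in §3 that $G$ has exactly one critical point $\sigma_*$ in the upper half of the unit disc with $\operatorname{Im}G(\sigma_*)>0$. Write
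$$t_*=G(\sigma_*)=\rho e^{i\alpha(\theta)},\qquad 0<\alpha<\pi,$$
and extend $\alpha$ by $0$ on $[0,\theta_e]$ and by $\pi$ on $[\pi-\theta_e,\pi]$.

Let $P_n$ be the Legendre polynomial, and let $0=a_0<a_1<\dots<a_n=\pi$ be the zeros of $\sin a\,P_n'(\cos a)$ in $[0,\pi]$.

**Theorem 1 (sphere and torus).** *Let $g\in\{0,1\}$, $n\ge1$ and $0<\tau<1$. All zeros of $Z_{n,g}$ are simple and lie on the unit circle. If they are written $H=i\theta_j$ with $0<\theta_1<\dots<\theta_n<\pi$, then*
$$a_{j-1}\le\alpha(\theta_j)\le a_j .$$
*For $g=0$, all $\theta_j$ lie in $[\theta_e,\pi-\theta_e]$. The function $\alpha$ is continuous, is strictly increasing on $I$, and as $\theta\downarrow\theta_e$ satisfies*
$$\alpha(\theta)\sim\begin{cases}\dfrac{3\sqrt{1-16\tau^2}}{3-8\tau^2}\,\theta,&\tau<\frac14,\\[2mm] 2^{3/5}\sin(2\pi/5)\,\theta^{6/5},&\tau=\frac14,\\[1mm] c_\tau(\theta-\theta_e)^{3/2}\quad(c_\tau>0),&\tau>\frac14.\end{cases}\tag{1}$$

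In particular, at criticality $\theta_j\asymp(j/n)^{5/6}$ for $2\le j\le n/2$. This is the scaling tested numerically in [AAM].

The theorem also covers unequal fields $H_v$ at the vertices. The resulting polynomial in the variables $e^{-2H_v}$ is symmetric and multi-affine. By the Grace–Walsh–Szegő theorem it does not vanish when all $\operatorname{Re}H_v>0$.

**Theorem 2 (higher genus).** *Fix $g\ge2$ and $0<\tau<1$. The number of zeros of $Z_{n,g}$ off the unit circle is bounded independently of $n$. The number of zeros $H\in i(0,\theta)$ is $n\alpha(\theta)/\pi+O(1)$, uniformly for $\theta\in[0,\pi]$. If $\tau<\frac14$, then for all large $n$ every zero is simple and lies on the circle.*

**Theorem 3 (string exponents).** *For every $g\ge0$, $0<\tau<1$ and $H\in\mathbb R$, there are constants $C_g>0$ and $t_c>0$, the latter independent of $g$, such that*
$$\frac{Z_{n,g}(H)}{n!}=C_g\Big(\frac{12(1-\kappa)^2}{t_c}\Big)^{n}\times\begin{cases}n^{(5g-7)/2}\,(1+O(n^{-1/2})),&(\tau,H)\ne(\frac14,0),\\ n^{(7g-10)/3}\,(1+O(n^{-1/3})),&(\tau,H)=(\frac14,0).\end{cases}$$

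Theorem 3 is the conjecture stated in [DHL3]. In §8 we express the constants through Painlevé I and the $(3,4)$ string equation, as anticipated there.

We treat only four-valent maps, and we do not prove the exact circle theorem for all $n$ and $\tau$ when $g\ge2$.

### Method

For imaginary $H$, the function $G$ is a double cover of the upper half-plane by an explicit domain. A contour integral on this domain gives the sign of $Z_{n,0}$ and $Z_{n,1}$ whenever $\alpha=a_j$. In higher genus we prove asymptotics that are uniform near the edge $\theta_e$. The inequality $Z_{n,g}(0)\ge|Z_{n,g}(i\theta)|$ then shows that the critical constants cannot vanish.

## 2. Exact equations

Define
$$F_g(t)=\sum_n\frac{Z_{n,g}}{n!}\Big(\frac{t}{12(1-\kappa)^2}\Big)^n,\qquad \Phi_g=(t^{2-2g}F_g)''.$$
On functions of $t$, primes denote $t$-derivatives. Derivatives of $G$ are written with subscripts. Note that
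$$[t^{n-2g}]\Phi_g=(n+2-2g)(n+1-2g)\,[t^n]F_g.\tag2$$

Let $X,Y$ be $N\times N$ Hermitian matrices with density proportional to $\exp\operatorname{tr}(\tau XY-\frac12X^2-\frac12Y^2)$. Put
$$\mathcal Z_N=\mathbb E\exp\big(\tfrac{\varepsilon}{12}\operatorname{tr}(e^HX^4+e^{-H}Y^4)\big),$$
regarded as a formal series in $\varepsilon$. Wick's formula gives $\log\mathcal Z_N=\sum_gN^{2-2g}F_g(\varepsilon N)$. Hence
$$S_N=\frac{\varepsilon N}{1-\kappa}\,\frac{\mathcal Z_{N+1}\mathcal Z_{N-1}}{\mathcal Z_N^2}$$
is the value at $t=\varepsilon N$ of the series $S\in\mathbb C[[t,\varepsilon^2]]$ given by
$$\log\frac{(1-\kappa)S}{t}=\frac{2\cosh(\varepsilon\partial_t)-2}{(\varepsilon\partial_t)^2}\sum_g\varepsilon^{2g}\Phi_g.\tag3$$

Write $f_\pm(t)=f(t\pm\varepsilon)$ and $Mf=(f_-+f+f_+)/3$. We use the standard discrete string equations for the associated biorthogonal polynomials ([BK]; [DHL1, Appendix E.2]). In the notation of [DHL1], take the large parameter equal to $1$ and the quartic coupling equal to $-\varepsilon/3$. Then $S_N=\varepsilon f_N/\tau$, and with $r=\varepsilon R$, $\tilde r=\varepsilon\tilde R$ the equations read
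$$r=S(1-e^{-H}M\tilde r),\qquad \tilde r=S(1-e^HMr),$$
$$t=r(1-e^HMr)-\kappa S+\tfrac\kappa3M(S_-SS_+).$$
Substitute $e^{H/2}r=u\cosh\frac H2+v\sinh\frac H2$ and $e^{-H/2}\tilde r=u\cosh\frac H2-v\sinh\frac H2$. This gives
$$u=S(1-Mu),\qquad v=S(1+Mv),\qquad t=\frac{pu^2+qv^2}{S}-\kappa S+\frac\kappa3M(S_-SS_+).\tag4$$
The first two equations determine $u,v$ as formal series. The third holds at $t=\varepsilon N$ for infinitely many $N$, and hence identically.

Let $\sigma(t)$ be the inverse of $G$ near $0$. The next formulas are known in equivalent forms [BK, AAD, E]. We derive them because we need the intermediate steps.

**Lemma 1.**
$$\Phi_0=\log\frac{(1-\kappa)\sigma}{t},\qquad 12F_1=\log\frac{t}{\sigma(1-\sigma^2)G_\sigma(\sigma)}.$$

*Proof.* Put $\varphi=\log S$, $\hat u=S/(1+S)$ and $\hat v=S/(1-S)$. Up to $O(\varepsilon^4)$,
$$u=\hat u-\tfrac{\varepsilon^2}3\hat u\hat u'',\qquad v=\hat v+\tfrac{\varepsilon^2}3\hat v\hat v'',\qquad M(S_-SS_+)=S^3\big(1+\varepsilon^2(2\varphi''+3\varphi'^2)\big).$$
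So (4) becomes
$$t=G(S)+\varepsilon^2\big(m\varphi''+\tfrac12m_\varphi\varphi'^2\big)+O(\varepsilon^4),\qquad m=\frac23\Big(\frac{-pS^2}{(1+S)^4}+\frac{qS^2}{(1-S)^4}+\kappa S^3\Big).\tag5$$
At order zero $S=\sigma$, and (3) gives $\Phi_0$.

Direct differentiation gives
$$G_\sigma=(1-\sigma^2)E,\qquad E=\frac p{(1+\sigma)^4}+\frac q{(1-\sigma)^4}-\kappa,\tag6$$
and, with $\partial_\varphi=\sigma\partial_\sigma$,
$$6m=\sigma^2(1-\sigma^2)E_\sigma-4\sigma^3E=G_{\varphi\varphi}-\frac{1+\sigma^2}{1-\sigma^2}G_\varphi.\tag7$$
Write $\varphi=\varphi_0+\varepsilon^2\varphi_1+\cdots$. Then $\varphi_0'=1/G_\varphi$, and (5) gives $\varphi_1=-\frac12(m\varphi_0'^2)'$. By (3) and (7),
$$12F_1''=12\varphi_1-\Phi_0''=\Big(-6m\varphi_0'^2-\varphi_0'+\frac1t\Big)'=\Big(\log\frac{t\varphi_0'}{1-\sigma^2}\Big)''.$$
Both sides of the claimed formula for $12F_1$ equal $2t\cosh H/(1-\kappa)^2+O(t^2)$, because $Z_{1,1}=2\cosh H$. ∎

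## 3. A double cover of the half-plane

Put $\sigma=\tanh(s/2)$. The upper half-disc corresponds to the strip $0<\operatorname{Im}s<\pi/2$, and
$$G=\tfrac p4(1-e^{-2s})+\tfrac q4(e^{2s}-1)-\kappa(\sigma-\sigma^3/3),\qquad 2G_s=pe^{-2s}+qe^{2s}-\kappa(1-\sigma^2)^2.$$
Let $\Omega$ be the part of the strip where $\operatorname{Im}G>0$.

**Lemma 2.** *Let $p,q$ be real. Then $\operatorname{Im}G<0$ on the line $\operatorname{Im}s=\pi/2$. At every point of the open strip where $\operatorname{Im}G=0$, we have $\operatorname{Re}G_s<0$.*

*Proof.* Write $\sigma=x+iy$, $\chi=1-|\sigma|^2$ and $W=p|1+\sigma|^{-4}+q|1-\sigma|^{-4}$. Since $e^{\pm s}=(\chi\pm2iy)/|1\mp\sigma|^2$,
$$\operatorname{Im}G=y\big(\chi W-\kappa(\chi+\tfrac43y^2)\big),$$
$$2\operatorname{Re}G_s=(\chi^2-4y^2)W-\kappa(\chi^2-4y^2+8\chi y^2+8y^4).$$
Taking $\chi=0$ proves the first claim. If $\chi,y>0$ and $\operatorname{Im}G=0$, then $W=\kappa(1+4y^2/(3\chi))$. Therefore
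$$2\operatorname{Re}G_s=-\kappa y^2\Big(\frac{20\chi}3+8y^2+\frac{16y^2}{3\chi}\Big)<0.\qquad∎$$

Until §8 we take $H=i\theta$, so that $p=\cos^2(\theta/2)$ and $q=\sin^2(\theta/2)$. For $0<\theta<\pi$, the minimum of $E$ on $(-1,1)$ is $(p^{1/5}+q^{1/5})^5/16-\kappa$. Thus $G_s>0$ on $\mathbb R$ exactly when $\theta\in I$.

**Lemma 3.** *Let $\theta\in I$. Then $\Omega$ is the region between $\mathbb R$ and the graph $\Gamma$ of an analytic function of $\operatorname{Re}s$. From left to right, $G$ increases from $-\infty$ to $\infty$ along $\mathbb R$, and decreases from $\infty$ to $-\infty$ along $\Gamma$. The map from $\Omega$ to the upper half-plane has degree two. It has exactly one critical point $s_*$, which is simple.*

*Proof.* The vertical derivative of $\operatorname{Im}G$ is $\operatorname{Re}G_s$. On each vertical segment of the strip, $\operatorname{Im}G$ starts positive and ends negative. By Lemma 2 it crosses zero only downwards. So it has exactly one zero there, and the implicit function theorem gives $\Gamma$.

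Along $\Gamma$ the derivative of $G$ with respect to $\operatorname{Re}s$ is $|G_s|^2/\operatorname{Re}G_s<0$. Also $|G|\to\infty$ at both ends of the strip. Hence the positively oriented boundary of $\Omega$ is mapped twice along the real axis, and the argument principle gives degree two. Since $\Omega$ is simply connected, the Riemann–Hurwitz formula gives the last claim. ∎

It follows that $t_*$ is real analytic in $\theta\in I$. Moreover, $\sigma(t)$ continues univalently to the plane cut along the rays $[1,\infty)t_*$ and $[1,\infty)\bar t_*$, with $|\sigma|<1$. The substitution $\theta\mapsto\pi-\theta$ replaces $G(\sigma)$ by $-G(-\sigma)$, so $\alpha(\pi-\theta)=\pi-\alpha(\theta)$.

**The edge.** Let $w=\sin^2(\theta/2)-\sin^2(\theta_e/2)$. If $\tau\le\frac14$, put $\sigma_e=1$. Otherwise let $\sigma_e\in(0,1)$ be the double zero of $E$ at $w=0$. At $w=0$ the function $G$ increases on $[0,\sigma_e]$, and we call its value at the endpoint $t_e>0$. For $\tau\le\frac14$ it is $t_e=\frac14-\frac23\kappa$.

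Put $z=\sigma-\sigma_e$ and $A=\frac1{16}-\kappa$. Give $z$ weight $1$ and $w$ weight $\mu$. Expanding $G-t_e$ gives the following leading forms, each of weight $k$.

| case | $k$ | $\mu$ | leading form | critical point $z_*$ | value at $z_*$ |
|---|---|---|---|---|---|
| low, $\tau<\frac14$ | 2 | 4 | $-Az^2+w/z^2$ | $(w/A)^{1/4}e^{3\pi i/4}$ | $2i\sqrt{Aw}$ |
| critical, $\tau=\frac14$ | 3 | 5 | $z^3/12+w/z^2$ | $(8w)^{1/5}e^{4\pi i/5}$ | $\frac5{24}(8w)^{3/5}e^{2\pi i/5}$ |
| high, $\tau>\frac14$ | 3 | 2 | $c_3z^3+c_1wz$ | $i(c_1w/3c_3)^{1/2}$ | $\frac23c_1wz_*$ |

In the high case $c_1,c_3>0$. There we have omitted a real term $c_0w$, which is independent of $z$ and only translates $t$.

For small $w>0$, $G$ has a critical point with $z=z_*(1+o(1))$. It lies in the upper half-disc and its critical value lies in the upper half-plane, so it is $\sigma_*$. The last column now proves (1) and the continuity of $\alpha$ on $[0,\pi]$.

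## 4. An exact formula for the coefficients

Fix $\theta\in I$. Let
$$Q(t)=(1-t/t_*)(1-t/\bar t_*),\qquad \Delta=\sqrt Q,$$
with $\Delta>0$ on the real axis. The only zero of $Q\circ G$ in $\overline\Omega$ is a double zero at $s_*$. So $Q\circ G$ has a holomorphic square root $\delta(s)$ that is positive on $\mathbb R$.

As $\operatorname{Re}s\to\pm\infty$ we have $\delta\sim\pm G/\rho$ and $G_s\sim\pm2G$. By Lemma 3 it follows that
$$\delta=\Delta(G)\ \text{ on }\mathbb R,\qquad\delta=-\Delta(G)\ \text{ on }\Gamma.$$
The holomorphic function $h=\delta/G_s$ tends to $1/(2\rho)$ at both ends of $\Omega$. It is positive on $\mathbb R$, and it has positive real part on $\Gamma$ by Lemma 2. The minimum principle gives
$$\operatorname{Re}h>0\quad\text{on }\overline\Omega.\tag8$$

For $n\ge1$, let $T_n$ be the Taylor polynomial of $\Delta$ of degree $n$ at $0$, and set
$$K_n(x)=\frac{1-T_n(x)/\Delta(x)}{x^{n+1}}.$$
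This function is analytic on $\mathbb R$ and is $O(x^{-2})$ at infinity. Let $s_0$ be the zero of $G$ on $\Gamma$, and let $s(t)$ be the inverse of $G$ near $s=0$.

**Lemma 4.** *Let $f$ be holomorphic near $\overline\Omega\setminus\{s_0\}$, real on $\mathbb R$, and $O(1+|\log|G||)$. Let $\psi(x)$ be the value of $\operatorname{Im}f$ at the point of $\Gamma$ where $G=x$. Then*
$$[t^n]f(s(t))=\frac1{2\pi}\int_{\mathbb R}\psi(x)K_n(x)\,dx.$$

*Proof.* The form $f\,G^{-n-1}(1+T_n(G)/\delta)\,dG$ is holomorphic in $\Omega$, including at $s_*$. In the coordinate $t=G$ it equals $f\,(2t^{-n-1}-K_n)\,dt$ along $\mathbb R$, and $fK_n\,dt$ along $\Gamma$.

Integrate it around $\Omega$, passing above $s=0$. The two ends and a small indentation at $s_0$ contribute nothing in the limit. Because $f$ is real on $\mathbb R$, the imaginary part of the integral along the lower boundary is $-2\pi[t^n]f(s(t))$. The imaginary part of the integral along $\Gamma$ is $\int\psi K_n$. Their sum is zero. ∎

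**Lemma 5.** *If $\alpha=a_j$ with $0<j<n$, then $K_n(x)$ has the sign of $(-1)^jx$ for all $x\neq0$, and*
$$\int_{\mathbb R}|K_n|=\frac{2|P_n(\cos\alpha)|}{n\rho^n}.$$

*Proof.* Rescale so that $\rho=1$. Write $c=\cos\alpha$ and $P_l=P_l(c)$. From $1/\Delta=\sum P_lt^l$ and $\Delta'=(t-c)/\Delta$ we get
$$(l+1)[t^{l+1}]\Delta=P_{l-1}-cP_l=(1-c^2)P_l'(c)/l.$$
Thus $[t^{n+1}]\Delta=0$ and $P_{n-1}=cP_n$. The three-term recurrence then gives $P_{n+1}=cP_n$, so $(n+2)[t^{n+2}]\Delta=(1-c^2)P_n$.

Now $Q^{3/2}(1-T_n/\Delta)'=\frac12Q'T_n-QT_n'$ is a polynomial of degree at most $n+1$. Its expansion at $0$ starts with $(1-c^2)P_nt^{n+1}$, so it equals that monomial. Hence
$$K_n(x)=\frac{(1-c^2)P_n}{x^{n+1}}\int_0^x\frac{y^{n+1}\,dy}{Q(y)^{3/2}}.$$
The successive extrema of the Legendre polynomial alternate in sign, so $P_n$ has sign $(-1)^j$. This proves the first claim. The second follows from Fubini's theorem and
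$$\int_{\mathbb R}|y|\,Q^{-3/2}dy=\frac1{1-c}+\frac1{1+c}.\qquad∎$$

**Lemma 6.** *For $0<j<n$, we have $(-1)^j\cos(na_j)>\frac32|P_n(\cos a_j)|$.*

*Proof.* By symmetry assume $j\le n/2$. For $n=2,3,4$, the ratios $\cos(na_j)/P_n(\cos a_j)$ are $2$; $\frac{11}5$; and $\frac{47}{21},\frac83$. So let $n\ge5$.

The polynomial $P_n'$ is the Gegenbauer polynomial $C_{n-1}^{(3/2)}$. Positive Gegenbauer zeros decrease as the parameter increases [Sz, §6.21]. Comparison with $C^{(1)}_{n-1}$ gives $a_j\ge j\pi/n$.

The function $y(a)=\sin^{3/2}\!a\,P_n'(\cos a)$ satisfies
$$y_{aa}+\Big((n+\tfrac12)^2-\frac3{4\sin^2a}\Big)y=0.$$
By Sturm comparison its zeros are at least $\pi/(n+\frac12)$ apart. Since $a_{n-j}-a_j=\pi-2a_j$, this gives $a_j\le(j+\frac14)\pi/(n+\frac12)$. Thus $0\le na_j-j\pi\le\pi/4$, and $(-1)^j\cos(na_j)>0.707$.

Bernstein's inequality [Sz, Theorem 7.3.3] states that $|P_n(\cos a)|<\sqrt{2/(\pi n\sin a)}$. Here $n\sin a_j\ge5\sin(\pi/5)>2.9$, so $\frac32|P_n(\cos a_j)|<0.703$. ∎

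## 5. Proof of Theorem 1

We first prove that, for $g=0,1$ and $0<j<n$,
$$(-1)^jZ_{n,g}(i\theta)>0\qquad\text{whenever }\alpha(\theta)=a_j.\tag9$$

*The sphere.* Apply Lemma 4 to $f=\log((1-\kappa)\sigma/G)$. In $\Omega$, both $\arg\sigma$ and $\arg G$ lie in $(0,\pi)$. So $\psi(x)=\arg\sigma\in(0,\pi)$ for $x>0$, and $\psi(x)=\arg\sigma-\pi\in(-\pi,0)$ for $x<0$. By Lemma 5, the integrand $\psi K_n$ has constant sign $(-1)^j$. Lemma 1 and (2) give (9).

*The torus.* Since $(1-\sigma^2)G_\sigma=2G_s$, Lemma 1 says that
$$12F_1=-\log\Delta(t)+f(s(t)),\qquad f=\log h-\log(2\sigma/G).$$
By (8), $|\operatorname{Im}f|<3\pi/2$ on $\Gamma$. Also $[t^n](-\log\Delta)=\cos(n\alpha)/(n\rho^n)$. Lemmas 4 and 5 give
$$\big|12n\rho^n[t^n]F_1-\cos(na_j)\big|\le\tfrac32|P_n(\cos a_j)|,$$
and Lemma 6 proves (9).

*Counting the zeros.* The function $\theta\mapsto Z_{n,g}(i\theta)$ is real. It is positive at $0$ and has sign $(-1)^n$ at $\pi$. As $\theta$ runs from $0$ to $\pi$, the continuous function $\alpha$ visits $a_1,\dots,a_{n-1}$ in order. By (9) there are $n$ sign changes. They give $n$ distinct fugacity zeros on the unit circle, and these are all the zeros.

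*Monotonicity.* Suppose that $\theta'<\theta''$ and $\alpha(\theta')>\alpha(\theta'')$. For large $n$, two consecutive nodes $a_j,a_{j+1}$ lie between these two values. Then (9) produces at least $n+2$ sign changes, which is impossible. So $\alpha$ is nondecreasing. Being analytic and nonconstant on $I$, it is strictly increasing there. The bounds on $\alpha(\theta_j)$ follow.

*The gap.* Let $g=0$ and $\theta\downarrow\theta_e$, and rescale so that $\rho=1$. Then $T_n(x)=1-x+O(\alpha^2)$ locally uniformly, and $\Delta(x)\ge\max(|x-\cos\alpha|,\sin\alpha)$. Hence $K_n(x)\to2x^{-n-1}\mathbf 1_{x>1}$ for $x\ne1$, with a uniform bound $C/(1+x^2)$. Since $|\psi|<\pi$, and $\psi>0$ for $x>0$, Lemma 4 gives $Z_{n,0}(i\theta_e)\ge0$. At most one zero has $\alpha=0$, and the sign just after the first zero is negative. Therefore $\theta_1\ge\theta_e$. Symmetry handles the other end. ∎

**Remark.** It was also conjectured in [AAD] that arbitrary positive combinations of Ising partition functions on $n$-vertex graphs have the circle property. This is false, even for four-valent planar graphs.

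An $n$-cycle with edge weight $b$ has partition function $\sum_\pm(\cos\theta\pm\sqrt{b^2-\sin^2\theta})^n$. Adding a loop at each vertex gives $b=\tau$, and doubling each edge gives $b=\tau^2$. For large $n$ there is a $\theta'<\arcsin\tau$ at which both functions are positive, although only the second has zeros in $(0,\theta')$. Along the segment of convex combinations, no zero can cross $0$ or $\theta'$. So some zeros must leave the circle.

## 6. Singularities in every genus

Write $S=\sum\varepsilon^{2g}S_g$. At order $\varepsilon^{2g}$, equation (4) expresses $G_\sigma S_g$ through lower orders. Since $\partial_t=G_\sigma^{-1}\partial_\sigma$, each $S_g$ lies in the ring
$$\mathcal A=\mathbb R\big[q,\sigma,\sigma^{-1},(1-\sigma^2)^{-1},G_\sigma^{-1}\big].$$
By (3), for $g\ge1$ the function $\Phi_g$ is an element of $\mathcal A$ plus a constant multiple of $t^{-2g}$. The latter term is bounded in all the estimates below.

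We study these functions in the three edge cases of §3 and in a fourth case, the *bulk*. In the bulk case $q$ is any fixed real number, $\sigma_*$ is a simple critical point in the unit disc with $t_*=G(\sigma_*)\neq0$, and we put $z=\sigma-\sigma_*$ and $k=2$.

The weight of a rational function of $(z,w)$ is the lowest weight in its numerator minus the lowest weight in its denominator. In each case $G_\sigma$ has weight exactly $k-1$, so $\partial_t$ lowers weights by at most $k$. Give $\varepsilon^2$ weight $2k+1$. This grading is the algebraic form of the double scaling limit [BDKS, DGZ].

**Lemma 7.** *For $g\ge1$, $S_g$ and $\Phi_g$ have weight at least $1-(2k+1)g$. The functions $\Phi_g$ and $[\varepsilon^{2g}]\log S$ have the same part of that weight.*

*Proof.* We use induction on $g$. Let $\tilde S$ be $S$ truncated below order $\varepsilon^{2g}$. By induction, $\tilde S$ minus the base point has weight at least $1$. It suffices to show that the right side of the last equation of (4), evaluated at $\tilde S$, has weight at least $k$, apart from terms independent of $t$.

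If the base point is $1$, first set aside the term $qv^2/\tilde S=wv^2/\tilde S$. The equation for $v$ is
$$(\tilde S^{-1}-1)v=1+(M-1)v.$$
The factor $\tilde S^{-1}-1$ has weight at least $1$, with equality at order $\varepsilon^0$. The operator $M-1$ raises weights by at least $1$. Solving order by order shows that $v$ has weight at least $-1$. So $wv^2/\tilde S$ has weight at least $\mu-2=k$.

All remaining terms have coefficients that are regular at the base point. Those without derivatives have weight at least $k$, by the local form of $G$. A term with $\varepsilon^{2j}$ and $l\ge1$ differentiated factors contains $2j$ derivatives, so it has weight at least $j+l$. This suffices unless $k=3$ and $j=l=1$.

That exceptional term is $\varepsilon^2m\tilde S''/\tilde S$, by (5), and its coefficient vanishes at the base point. In the high case this follows from (7). In the critical case the regular part of $m$ equals $\frac23(\kappa-\frac1{16})=0$ there. This completes the induction.

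The statements about $\Phi_g$ follow from (3), because $(\varepsilon\partial_t)^2$ raises weights. ∎

The parts of lowest weight satisfy the equations obtained from (4) by keeping only the terms of lowest weight. We now solve these reduced equations in two cases.

**The bulk.** Put $y=\log(S/\sigma_*)$ and $B=G_{\varphi\varphi}(\sigma_*)$. By (5) and (7), the reduced equation is $t-t_*=\frac B2(y^2+\frac13\varepsilon^2y'')$. Define $\beta$ by
$$\log(\sigma(t)/\sigma_*)\sim-\beta(1-t/t_*)^{1/2},\qquad\text{so that }\beta^2=-2t_*/B.$$
The reduced equation is the Painlevé I equation $y^2+\frac13\varepsilon^2y''=\beta^2(1-t/t_*)$. Its formal solution is
$$y=\sum_{g\ge0}\varepsilon^{2g}\,b_g\,\beta^{1-g}t_*^{-2g}(1-t/t_*)^{-\gamma_g},\qquad\gamma_g=\frac{5g-1}2,\tag{10}$$
where
$$b_0=-1,\qquad 2b_g=\frac{25(g-1)^2-1}{12}\,b_{g-1}+\sum_{0<i<g}b_ib_{g-i}.$$
Thus $b_1=\frac1{24}$, and $b_g>0$ for all $g\ge1$. By Lemma 7, the coefficient of $\varepsilon^{2g}$ in (10) is the leading singularity of $\Phi_g$. As a function of $\sigma$, $\Phi_g$ therefore has a pole of order exactly $5g-1$ at $\sigma_*$.

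**The low case.** Write $\mathsf z$ for the lowest-weight part of $S-1$. The reduced equations are
$$t-t_e=-A\mathsf z^2-\tfrac23A\varepsilon^2\mathsf z''+wv^2,\qquad-\mathsf zv=1+\tfrac13\varepsilon^2v''.$$
The substitution $y_\pm=\frac12(\mathsf z\mp i\sqrt{w/A}\,v)$ decouples them:
$$y_\pm^2+\tfrac13\varepsilon^2y_\pm''=\frac{t_e\pm2i\sqrt{Aw}-t}{4A},\qquad\mathsf z=y_++y_-.\tag{11}$$
So the leading part of $\Phi_g$ is the sum of two terms of the form (10).

## 7. Uniform asymptotics and proof of Theorem 2

Fix $\tau$ and $g\ge1$, and let $k,\mu$ be the edge exponents from the table. Put
$$\gamma=\gamma_g,\qquad\nu=(g-1)\Big(\frac12-\frac1k\Big).$$
Let $d(t)$ be the minimum, and $D(t)$ the sum, of the two distances $|t-t_*|$ and $|t-\bar t_*|$. Implied constants may depend on $g$ and $\tau$.

**Lemma 8.** *Uniformly for $\theta\in(\theta_e,\pi/2]$ and $\rho/2\le|t|<\rho$,*
$$|\beta|^{1-g}\asymp\alpha^\nu,\qquad|\Phi_g(t)|\lesssim D^\nu d^{-\gamma}.$$
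*If moreover $|t-t_*|/\alpha$ is sufficiently small, then*
$$\Phi_g(t)=b_g\beta^{1-g}t_*^{-2g}(1-t/t_*)^{-\gamma}\Big(1+O\big(\sqrt{|t-t_*|/\alpha}\,\big)\Big).$$

*Proof.* For $\theta$ in a compact subset of $I$, this follows from Lemma 3, (10) and continuity. So let $w$ be small, and put $\ell=w^{1/\mu}$. By §3 we have $\alpha\asymp\ell^k$ and $|G_{\sigma\sigma}(\sigma_*)|\asymp\ell^{k-2}$. This gives the estimate on $\beta$.

*Step 1: locating $\sigma(t)$.* As $w\to0$, the bounded univalent functions $\sigma(t)$ converge near $t=0$. By the theorems of Vitali and Hurwitz, they converge locally uniformly on $\mathbb C\setminus[t_e,\infty)$ to a univalent map into the open disc. Hence $\Phi_g$ is uniformly bounded for $t$ away from $t_e$.

On $(0,t_e)$, the limit is the inverse of $G|_{(0,\sigma_e)}$. Take a small fixed circle about $\sigma_e$ on which $G$ stays away from $t_e$. By connectedness, $\sigma(t)$ lies inside this circle whenever $|t|<\rho$ and $t$ is close enough to $t_e$. So we may use the local forms of §3.

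If $\sigma_e=1$, we claim that $|z|\gtrsim\ell$. The local form shows that $|z|=\ell$ forces $|t-t_e|<C\ell^k$. The set $\{|t|<\rho,\ |t-t_e|\ge C\ell^k\}$ is connected and contains $t=0$, where $|z|=1$. So $|z|>\ell$ on this set. On the rest of the disc, $|z|\ll\ell$ is impossible, because the term $w/z^2$ would make $|t-t_e|\gg\ell^k$.

In every case put $\lambda=|z|+\ell$. The local forms, together with $D\ge2\operatorname{Im}t_*\gtrsim\ell^k$, give $D\asymp\lambda^k$.

*Step 2: away from the critical points.* Near $\sigma_e$, $G$ has $\mu$ critical points. They are at distances $\asymp\ell$ from $\sigma_e$ and from one another. Critical points other than $\sigma_*,\bar\sigma_*$ occur only when $\sigma_e=1$. They satisfy $|\arg z|\le2\pi/5+o(1)$, whereas $\operatorname{Re}z<0$ in the unit disc. So they are at distance $\gtrsim\lambda$ from $\sigma(t)$.

Let $\mathcal B$ be the disc of radius $c\ell$ about $\sigma_*$, with $c$ small. Consider a point $\sigma(t)$ outside $\mathcal B$ and its mirror image, or any point of $\partial\mathcal B$. There $|G_\sigma|\asymp\lambda^{k-1}$, and also $|z|\asymp\lambda$ if $\sigma_e=1$. These are the only denominators in $\mathcal A$ that can be small. Lemma 7 therefore gives
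$$|\Phi_g|\lesssim\lambda^{1-(2k+1)g}\asymp D^{\nu-\gamma}\le D^\nu d^{-\gamma}.$$

*Step 3: near $\sigma_*$.* The function $(\sigma-\sigma_*)^{5g-1}\Phi_g$ is holomorphic on $\mathcal B$. By Step 2 and the maximum principle, it is $O(\ell^{(4-2k)g})$ there. By (10), its value at the centre has exactly this order. Also, on $\mathcal B$,
$$t-t_*=\tfrac12G_{\sigma\sigma}(\sigma_*)(\sigma-\sigma_*)^2\big(1+O(|\sigma-\sigma_*|/\ell)\big).$$
This gives the bound on $\mathcal B$, and Schwarz's lemma gives the relative error. When $|t-t_*|/\alpha$ is small, both preimages of $t$ from Lemma 3 lie in $\mathcal B$, so $\sigma(t)\in\mathcal B$. ∎

**Proposition 9.** *As $n\min(\alpha,\pi-\alpha)\to\infty$,*
$$[t^n]F_g=\frac{2b_g}{\Gamma(\gamma)}\,n^{\gamma-3}\,|\beta|^{1-g}\rho^{-n}\Big(\cos\big(n\alpha+(g-1)\arg\beta\big)+o(1)\Big).\tag{12}$$
*If $\tau<\frac14$, then (12) holds as $n\to\infty$ uniformly for all $\theta\in(0,\pi)$.*

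*Proof.* By symmetry take $\theta\le\pi/2$. Use (2) and Cauchy's formula on the circle $|t|=\rho(1-1/n)$. The two semicircles give conjugate contributions.

On the upper semicircle write $t=t_*(1-1/n)e^{ix/n}$. Then $d\asymp(1+|x|)/n$, and $D\lesssim\alpha(1+|x|)$ when $n\alpha\ge1$. By Lemma 8, $\Phi_g/(\alpha^\nu n^\gamma)$ is dominated by a multiple of $(1+|x|)^{\nu-\gamma}$. This is integrable, since $\gamma-\nu\ge2$. Lemma 8 also gives the asymptotics at each fixed $x$. Now (12) follows from dominated convergence and
$$\frac1{2\pi}\int_{\mathbb R}e^{1-ix}(1-ix)^{-\gamma}\,dx=\frac1{\Gamma(\gamma)}.$$

For $\tau<\frac14$, it remains to treat sequences with $n\alpha\to a\in[0,\infty)$. Then $2n\sqrt{Aw}\to at_e$ and $\rho=t_e+o(1/n)$. Put $t=t_e(1-\zeta/n)$.

By Step 1, $\sqrt n\,z$ is locally bounded and locally bounded away from zero on $\operatorname{Re}\zeta>0$. It is negative for real $\zeta$. By Montel's theorem it converges to the unique branch of the rescaled equation $t-t_e=-Az^2+w/z^2$ that is negative for real $\zeta$. This branch is $y_++y_-$ at $\varepsilon=0$, with both square roots in (11) having negative real part.

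Put $\beta_0=\sqrt{t_e/4A}$. Then (10) and (11) give
$$n^{-\gamma}\Phi_g(t)\longrightarrow b_g\beta_0^{1-g}t_e^{-2g}\big((\zeta+ia)^{-\gamma}+(\zeta-ia)^{-\gamma}\big).$$
Here $\nu=0$, so Lemma 8 again supplies a dominating function. We obtain (12) with $\beta$ replaced by $\beta_0$. It remains to check that $\beta\to\beta_0$.

We have $s'(t)=h/\Delta$ and $d\log\sigma/ds=1/\sinh s$. Hence, at any temperature,
$$\beta=\frac{2t_*h(s_*)}{\sinh s_*\,\sqrt{1-e^{2i\alpha}}},\qquad\arg\beta=\frac\alpha2+\frac\pi4+\arg h(s_*)-\arg\sinh s_*.\tag{13}$$
Here $|\arg h(s_*)|<\pi/2$ by (8), and $\arg\sinh s_*\in(0,\pi)$. For $\tau<\frac14$ and $\theta\to0$, the table gives $B\to-8A$ and $\arg\sinh s_*\to\pi/4$. So $\beta^2\to\beta_0^2$, and (13) forces $\arg\beta\to0$. ∎

**Proof of Theorem 2.** Formula (13) gives a continuous and bounded determination of $\arg\beta$ on $I$. So the phase in (12) is continuous and equals $n\alpha+O(1)$.

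Choose $C$ so that the error in (12) is less than $\frac12$ when $C\le n\alpha\le n\pi-C$. In this range, $Z_{n,g}(i\theta)$ has sign $(-1)^j$ whenever the phase equals $j\pi$. This gives at least $n\alpha(\theta)/\pi-O(1)$ zeros in $(0,\theta)$, and at least $n-n\alpha(\theta)/\pi-O(1)$ zeros in $(\theta,\pi)$. There are $n$ zeros in all, so the first two claims follow.

If $\tau<\frac14$ and $n$ is large, the error is less than $\frac12$ on all of $(0,\pi)$. We showed that $\arg\beta\to0$ as $\theta\to0$. The same argument applies as $\theta\to\pi$, where $\alpha\to\pi$ and $\arg\sinh s_*\to3\pi/4$. So the phase runs from $0$ to $n\pi$, and there are $n$ sign changes. ∎

## 8. Proof of Theorem 3

Now let $H$ be real, so that $p\ge1$ and $q\le0$. The function $E$ in (6) is strictly decreasing on $(-1,1)$, and $E(0)=1-\kappa>0$. It has a simple zero $\sigma_c\in(0,1)$, unless $H=0$ and $\tau\le\frac14$. In that case put $\sigma_c=1$. In all cases put $t_c=G(\sigma_c)>0$.

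**Analytic continuation.** By Lemma 2, $\Omega$ has no point above a real $s$ at which $G_s<0$. If $\sigma_c=1$, then $G$ is regular and real at $\sigma=1$. So the only pole in the closure of $\Omega$ is $\sigma=-1$, and $G$ maps $\Omega$ properly to the upper half-plane.

Near that pole $G\sim-p/(1+\sigma)^2$. A large $t\in i\mathbb R_+$ thus has exactly one preimage in $\Omega$, and the map is conformal. By reflection, $\sigma(t)$ is univalent on $\mathbb C\setminus[t_c,\infty)$, with values in the unit disc.

It follows that every $\Phi_g$ is holomorphic on $\mathbb C\setminus[t_c,\infty)$. At $t_c$ it has a convergent Puiseux expansion. This expansion is in powers of $(1-t/t_c)^{1/3}$ at the critical point, and of $(1-t/t_c)^{1/2}$ otherwise. Singularity analysis [FS, Chapter VI] and (2) convert it term by term into an expansion of $[t^n]F_g$. It remains to identify the leading term and show that it is nonzero.

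**Away from the critical point.** If $\sigma_c<1$, we are in the bulk case with $\beta>0$, and (10) gives
$$C_g=\frac{b_g\,\beta^{1-g}}{\Gamma\big(\frac{5g-1}2\big)}>0.$$
If $H=0$ and $\tau<\frac14$, then (11) with $w=0$ gives $C_g=2b_g\beta_0^{1-g}/\Gamma(\frac{5g-1}2)>0$. For $g=0$, positivity holds because $b_0$ and $\Gamma(-\frac12)$ are both negative.

**At the critical point.** Here $t_c=\frac5{24}$ and $t-t_c\sim z^3/12$. For $g\geq1$, Lemma 7 with $w=0$ shows that $\Phi_g$ has a pole of order at most $7g-1$ in $z$. Together with Lemma 1 for $g=0$, this gives
$$[t^n]F_g=t_c^{-n}n^{(7g-10)/3}\big(C_g+O(n^{-1/3})\big)\tag{14}$$
for some real $C_g$. Directly, $C_0=-(5/2)^{1/3}/\Gamma(-\frac13)>0$.

Let $g\ge1$. Since $\arg\beta$ is bounded, for each large $n$ we can choose $\theta$ such that:

- $n\alpha$ lies between two large constants independent of $n$;
- the cosine in (12) equals $\pm1$;
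- the error in (12) is less than $\frac12$.

For this $\theta$, the table gives $\rho=t_c+O(1/n)$, and Lemma 8 gives $|\beta|^{1-g}\asymp n^{-(g-1)/6}$. Since $Z_{n,g}(0)\ge|Z_{n,g}(i\theta)|$, we obtain
$$[t^n]F_g\big|_{H=0}\ \gtrsim\ t_c^{-n}\,n^{(5g-7)/2-(g-1)/6}=t_c^{-n}\,n^{(7g-10)/3}.$$
Comparison with (14) shows that $C_g>0$. ∎

**The critical constants.** At the critical point, $m=z/8+O(z^2)$. The linearization of the last equation of (4) at $S=1$ is
$$\frac1{2(1+M)}-\frac14+\frac{M^2-1}{16}=\frac{\varepsilon^4\partial_t^4}{72}+O(\varepsilon^6).$$
So the part of (4) of weight $3$ is
$$t-t_c=\frac{\mathsf z^3}{12}+\varepsilon^2\Big(\frac{\mathsf z\mathsf z''}8+\frac{\mathsf z'^2}{16}\Big)+\frac{\varepsilon^4\mathsf z''''}{72}.$$
Put $U=-\mathsf z$ and $x=12(t_c-t)$, and scale out $12\varepsilon$. This gives the $(3,4)$ string equation
$$U^3-\tfrac32UU_{xx}-\tfrac34U_x^2+\tfrac16U_{xxxx}=x.$$
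Let $U=\sum_gu_gx^{(1-7g)/3}$ be its formal solution with $u_0=1$; for example, $u_1=-\frac1{12}$ and $u_2=-\frac{1925}{11664}$. Then
$$C_g=-\frac{u_g\,(5/2)^{(1-g)/3}}{\Gamma\big(\frac{7g-1}3\big)}.$$
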